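\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{para}{}[subsection]
\newtheorem{dfn}[para]{Definition}
\newtheorem{rem}[para]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{prop}[para]{Proposition}

\newcommand{\vpi}{\varpi}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbX}{{\mathbb X}}
\newcommand{\fro}{{\mathfrak o}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frX}{{\mathfrak X}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\uF}{\underline{\mathcal F}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sM}{{\mathscr M}}
\newcommand{\sN}{{\mathscr N}}
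\newcommand{\sP}{{\mathscr P}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\hsD}{\widehat{\mathscr D}}
\newcommand{\Loc}{{\mathscr L}oc}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\an}{{\rm an}}
\newcommand{\eq}{{\rm eq}}
\newcommand{\rig}{{\rm rig}}
\begin{document}

\title[Localization on formal models by a splitting]{Localization on formal models of flag varieties by a splitting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bbG$ be a connected split reductive group over a $p$-adic field $L$. We give short proofs of two theorems of Huyghe, Patel, Schmidt and Strauch: the formal models of the flag variety of $\bbG$ are $\sD^\dagger_{\frX,k}$-affine, and coadmissible modules over the distribution algebra of $\bbG(L)$ with trivial infinitesimal character are equivalent to equivariant families of arithmetic $\sD$-modules on these models. The classical Beilinson--Bernstein theorem exhibits every sheaf of $\sD$-modules, completed or not, as a direct summand of a sum of positive twists of itself. This reduces the geometric part of the proof to Serre's theorems.
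\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bbG_0$ be a connected split reductive group scheme over the ring of integers $\fro$ of a finite extension $L$ of $\Q_p$, and let $\frX_0$ be its formal flag scheme. In \cite{HPSS}, Huyghe, Patel, Schmidt and Strauch study sheaves $\sD^\dagger_{\frX,k}$ of arithmetic differential operators on the admissible blow-ups $\frX$ of $\frX_0$. The congruence level $k$ is any integer above a bound $k_\frX$. The purpose of this paper is to simplify the proofs of their two main results, \cite[4.3.3, 5.3.12]{HPSS}.

{\bf Theorem 1} (cf. \ref{global}, \ref{affine}). {\it Let $k\ge k_\frX$. Then $H^0(\frX,\sD^\dagger_{\frX,k})$ is the central reduction $\mathcal D^\an(\bbG(k)^\circ)_{\theta_0}$ of the analytic distribution algebra of the $k$-th wide open congruence subgroup. The functor $H^0(\frX,-)$ is an equivalence from coherent $\sD^\dagger_{\frX,k}$-modules to finitely presented modules over this ring.}

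The group $G=\bbG_0(L)$ acts on the family $\cF$ of all admissible blow-ups of the formal flag schemes attached to the special vertices of its building. Compatible $G$-equivariant families of coherent $\sD^\dagger_{\frX,k}$-modules form a category $\sC^G_\cF$. The functor $\Loc^G$ localizes the duals of the spaces of analytic vectors of a representation, and $\Gamma$ is the projective limit of the global sections.

{\bf Theorem 2} (cf. \ref{main}). {\it The category of coadmissible $D(G,L)_{\theta_0}$-modules is equivalent to $\sC^G_\cF$, by means of $\Loc^G$ and its quasi-inverse $\Gamma$.}

One point in the definition of $\sC^G_\cF$ needs a correction. In \cite[5.3.8]{HPSS} the base change condition is imposed only on equivariant models. The remaining members of a family are then unconstrained, and Theorem 2 fails if this is read literally (\ref{literal}). One can either impose the condition wherever it makes sense, or keep it as it is and use only equivariant models. We prove the theorem in both forms.

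The proof of Theorem 1 in \cite{HPSS} follows the method of \cite{Hu,NH,HS2}. One shows that the higher cohomology of the uncompleted integral sheaves is finitely generated over a distribution algebra, deduces from \cite{BB} that it has bounded torsion, and compares it with the cohomology of the completions. The resulting statements are extended to all coherent modules by descending inductions. Bounded torsion is also the tool in Ardakov's localization theorem \cite{Ar}, which builds on \cite{AW} and has a different target category, and in the twisted version \cite{Sa} of \cite{HPSS}.

We use \cite{BB} differently. For a very ample line bundle $\cL$ it yields an identity $1=\sum P_is_i$, where the $s_i$ are global sections of $\cL^r$ and the $P_i$ are differential operators from $\cL^r$ to $\cO$ on the generic fiber. This identity can be applied to {\it any} sheaf $\sE$ of modules over the algebraic differential operators, and it makes $\sE$ a direct summand of a sum of copies of $\cL^r\otimes\sE$. So we only ever look at one large twist, where all higher cohomology vanishes already over $\fro$. No torsion has to be bounded. The same argument computes the global sections and shows that direct images between models are exact, so the invariance theorem of \cite{HSS} is not needed either. Theorem 2 is then proved for $G$ directly, without an intermediate category of sheaves for a compact subgroup.

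Deducing vanishing from a splitting into a positive twist is the mechanism of the original proof in \cite{BB}. Our observation is that the splitting can be recovered from the theorem and survives completion. The use of Serre's theorems on associated graded modules, and of \cite{BB} to generate negative twists, goes back to \cite{Hu,NH}. The comparison of levels in \ref{rings} and the transition maps in \ref{operators} follow ideas of \cite{PSS,HPSS}, and the interleaving of projective systems in \ref{systems} is due to Emerton \cite{Em}. No result of \cite{HPSS} or \cite{PSS} is used in the proofs. The results we do quote, apart from standard algebraic and formal geometry, are stated in section \ref{prelim} and in \ref{quoted}.

{\it Notation.} We fix a uniformizer $\vpi$ of $\fro$. The generic fiber $\bbG$ of $\bbG_0$ is assumed nontrivial, $\frg$ is its Lie algebra, and $\theta_0$ is the character of the center of $U(\frg)$ on the trivial representation. A subscript $\theta_0$ means reduction modulo $\ker\theta_0$, a subscript $\Q$ means $\otimes_\fro L$, and a hat means $\vpi$-adic completion. The group $\bbG_0$ acts on the right on its flag scheme $X_0$, whose generic fiber is $\bbX$. For a multi-index $\nu$ we put $c_m(\nu)=\prod_i\lfloor \nu_i/p^m\rfloor!$. Modules are left modules unless stated otherwise.

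\section{The sheaves $\sD^\dagger_{\frX,k}$ and the distribution algebras}\label{prelim}

\subsection{Differential operators with congruence level}

\begin{para}\label{sheaves}{\it The sheaves.}
An admissible blow-up $\frX\to\frX_0$ is the blow-up of a coherent ideal containing some $\vpi^k$, and $k_\frX$ is the least $k$ for which there is such an ideal. The ideal comes from $X_0$. Hence $\frX$ is the completion of a blow-up ${\rm pr}:X\to X_0$, which is flat and projective over $\fro$, with generic fiber $j:\bbX\to X$. We regard sheaves on $\frX$ as sheaves on $X$ supported on the special fiber.

Let $k\ge k_\frX$ and $m\ge0$. Above an open subset of $X_0$ with coordinates $x_i$, the subsheaf $\sD^{(k,m)}_X\subset j_*\sD_\bbX$ is the free left $\cO_X$-module on the operators $\vpi^{k|\nu|}c_m(\nu)\partial^\nu/\nu!$. Thus $\sD^{(k,m)}_{X,\Q}=j_*\sD_\bbX$. Its completion is $\hsD^{(k,m)}_\frX$, and
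$$\sD^\dagger_{\frX,k}=\varinjlim_m\hsD^{(k,m)}_{\frX,\Q}.$$
We use the following general facts, which are not specific to flag varieties.
\begin{itemize}
\item[(L1)] $\sD^{(k,m)}_X$ is a sheaf of rings and preserves $\cO_X$. Its graded ring for the order filtration is the commutative algebra $\Sym^{(m)}(\vpi^k{\rm pr}^*\mathscr T_{X_0})$. The sheaves of rings $\hsD^{(k,m)}_\frX$, $\hsD^{(k,m)}_{\frX,\Q}$ and $\sD^\dagger_{\frX,k}$ are coherent \cite[2.1, 2.2]{HSS}.
\item[(L2)] Every coherent $\hsD^{(k,m)}_{\frX,\Q}$-module is of the form $\sM_\Q$, with $\sM$ a coherent $\vpi$-torsion free $\hsD^{(k,m)}_\frX$-module. On an affine open subset, $\sM$ has no higher cohomology and its module of sections is $\vpi$-adically complete. The sheaf $\sM/\vpi\sM$ is $\cO_X$-quasi-coherent and of finite type over $\sD^{(k,m)}_X$ \cite[3.3, 3.4.5]{Ber}.
\item[(L3)] Every coherent $\sD^\dagger_{\frX,k}$-module is obtained by extension of scalars from a coherent $\hsD^{(k,m)}_{\frX,\Q}$-module, for some $m$ \cite[3.6.2]{Ber}.
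\end{itemize}
The sheaf $\sD^\dagger_{\frX,k}$ acts {\it faithfully} on $\cO_{\frX,\Q}$, since the coefficients of an operator can be read off inductively from its values on the monomials $x^\nu$.
\end{para}

\begin{para}\label{BB}{\it The classical theorem} \cite{BB}.
The functor $H^0(\bbX,-)$ is exact on quasi-coherent $\sD_\bbX$-modules, every such module is generated by its global sections, and $H^0(\bbX,\sD_\bbX)=U(\frg)_{\theta_0}$. These statements descend from $\overline L$ to $L$ by flat base change.
\end{para}

\subsection{Distribution algebras of congruence subgroups}

\begin{para}\label{dist}
Let $t_i$ be coordinates on $\bbG_0$ along the unit section. The $k$-th congruence group scheme $\bbG(k)$ has the coordinates $s_i=t_i/\vpi^k$, and the wide open group $\bbG(k)^\circ$ is the polydisc $|s_i|<1$. Let $\xi^{[\nu]}\in U(\frg)$ be the distributions dual to the monomials $s^\nu$. Put
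$$D^{(m)}(\bbG(k))=\bigoplus_\nu\fro\,c_m(\nu)\xi^{[\nu]},\qquad E_k=\mathcal D^\an(\bbG(k)^\circ)=\cO(\bbG(k)^\circ)'_b .$$
\begin{itemize}
\item[(D1)] $D^{(m)}(\bbG(k))$ is a filtered subring of $U(\frg)$, independent of the coordinates. Its graded ring $\Sym^{(m)}(\Lie\bbG(k))$ is a commutative $\fro$-algebra of finite type \cite[4.1]{HS}. In particular, it and its completion are noetherian.
\item[(D2)] The action on $\bbX$ gives a filtered homomorphism $D^{(m)}(\bbG(k))\to H^0(X,\sD^{(k,m)}_X)$, and $\cO_X\otimes_\fro\gr D^{(m)}(\bbG(k))\to\gr\sD^{(k,m)}_X$ is surjective. For $X=X_0$ and $k=0$ this is in \cite[4.4]{HS}. The general case follows on multiplying the basis elements of order $d$ by $\vpi^{kd}$ on both sides and pulling back to $X$.
\item[(D3)] $E_k=\varinjlim_m\widehat D^{(m)}(\bbG(k))_\Q$ as topological algebras \cite[5.3.1]{HS}.
\end{itemize}
The transition maps in (D3) are injective, and they are compact because $c_m(\nu)/c_{m+1}(\nu)\to0$ as $|\nu|\to\infty$. The subalgebra $U(\frg)$ is dense in $E_k$, so $\ker\theta_0$ is central in $E_k$.
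\end{para}

\section{Localization on $\frX$}

Fix $\frX$, $k\ge k_\frX$ and $m$, and abbreviate
$$\sD=\sD^{(k,m)}_X,\qquad \hsD=\hsD^{(k,m)}_\frX,\qquad A=D^{(m)}(\bbG(k)),\qquad S=\gr A.$$
Choose a very ample line bundle $\cL$ on $X$. For a $\sD$-module $\sM$ put $\sM(r)=\cL^r\otimes_{\cO_X}\sM$, using the left $\cO_X$-structure. With $\sP_r=\sD\otimes_{\cO_X}\cL^{-r}$ we have
$$\sM(r)=\mathcal Hom_\sD(\sP_r,\sM).$$
The letter $Y$ denotes an open subscheme of $X$ which is proper over some noetherian affine $\fro$-scheme. For Theorem 1 only $Y=X$ is needed.

\subsection{The splitting and Serre's theorems}

\begin{lemma}\label{split}
Let $r\ge0$.

(i) $\sP_{r,\Q}$ is a quotient of a finite free $\sD_\Q$-module.

(ii) There is an integer $b$ such that every $\sD_\Q$-module $\sE$ is a direct summand of $\sE(r)^{\oplus b}$ as a sheaf of vector spaces, functorially in $\sE$.
\end{lemma}

\begin{proof}
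As $j$ is affine, quasi-coherent $\sD_\Q$-modules are the same as quasi-coherent $\sD_\bbX$-modules, so (i) follows from \ref{BB}. Global generators of $\cL^r$ give a surjection $(\cL^{-r})^{\oplus b}\to\cO_X$, hence a surjection $\sP_{r,\Q}^{\oplus b}\to\sD_\Q$. By \ref{BB} the global section $1$ lifts, so this surjection splits. Now apply $\mathcal Hom_{\sD_\Q}(-,\sE)$.
\end{proof}

Note that the sheaf $\sE$ in (ii) need not be quasi-coherent.

\begin{lemma}\label{serre}
Let $\sN$ be an $\cO_X$-quasi-coherent $\sD$-module of finite type. For $r\gg0$:

(i) $H^i(Y,\sN(r))=0$ for all $i>0$;

(ii) $\sN$ is a quotient of a finite sum of copies of $\sP_r$;

(iii) $H^0(X,\sD(r))$ is a finitely generated right $A$-module.
\end{lemma}

\begin{proof}
Choose a coherent $\cO_X$-submodule $\sN_0$ which generates $\sN$. For $r\gg0$ the sheaf $\sN_0(r)$ is globally generated, whence (ii).

Filter $\sN$ by the subsheaves $\sD_{\le d}\sN_0$. By (D2), $\gr\sN$ is of finite type over $\cO_X\otimes_\fro S$, so it is a coherent sheaf on $X\times_\fro\Spec S$. The scheme $Y\times_\fro\Spec S$ is proper over a noetherian ring, and the pull-back of $\cL$ to it is ample. By Serre's vanishing theorem, $(\gr\sN)(r)$ has no higher cohomology on $Y$ for $r\gg0$. The same then holds for each step of the filtration of $\sN(r)$, and for their union. This proves (i).

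For (iii) use the order filtration. The graded module of $H^0(X,\sD(r))$ embeds in $H^0(X,(\gr\sD)(r))$, which is finite over $S$ by Serre's finiteness theorem.
\end{proof}

\subsection{$\frX$ is $\sD^\dagger_{\frX,k}$-affine}

Let $\sR$ be either $\hsD_\Q$ or $\sD^\dagger_{\frX,k}$, and let $R=H^0(\frX,\sR)$.

\begin{prop}\label{AB}
A coherent $\sR$-module $\sE$ is generated by finitely many global sections, and $H^i(Y,\sE)=0$ for all $i>0$.
\end{prop}

\begin{proof}
Suppose first that $\sR=\hsD_\Q$, and write $\sE=\sM_\Q$ as in (L2). Choose $r$ so that \ref{serre} holds for $\sN=\sM/\vpi\sM$, both on $Y$ and on $X$.

Take a finite affine covering of $Y$ on which $\cL$ is trivial, and let $C$ be the \v Cech complex of $\sM(r)$. By (L2), $C$ computes $H^*(Y,\sM(r))$, its terms are complete and torsion free, and $C/\vpi C$ is the \v Cech complex of $\sN(r)$. A cocycle $z$ of positive degree can therefore be written $z=dy_0+\vpi z_1$, and $z_1$ is again a cocycle. Iterating, we get $z=d(\sum\vpi^ny_n)$. So $\sM(r)$ has no higher cohomology on $Y$. Neither has $\sE(r)$, and by \ref{split} (ii) neither has $\sE$.

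In particular $H^1(X,\sM(r))=0$. Hence a surjection $\sP_r^{\oplus s}\to\sN$ lifts to a map $\sP_r^{\oplus s}\to\sM$. The linear extension $\hsD\otimes_\sD\sP_r^{\oplus s}\to\sM$ is surjective on the sections over small affine open subsets, because these are complete and the map is surjective modulo $\vpi$. Invert $\vpi$ and use \ref{split} (i) to see that $\sE$ is a quotient of a finite free module.

If $\sR=\sD^\dagger_{\frX,k}$, then by (L3) we may write
$$\sE=\sR\otimes\sE_m=\varinjlim_{l\ge m}\hsD^{(k,l)}_{\frX,\Q}\otimes\sE_m$$
with $\sE_m$ coherent of some level $m$. Both assertions follow from the first case, since cohomology on a noetherian space commutes with filtered inductive limits.
\end{proof}

\begin{prop}\label{global}
The natural maps $(\widehat A_\Q)_{\theta_0}\to H^0(\frX,\hsD_\Q)$ and $(E_k)_{\theta_0}\to H^0(\frX,\sD^\dagger_{\frX,k})$ are isomorphisms.
\end{prop}

\begin{proof}
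Choose $r$ so that \ref{serre} holds for $\sN=\sD$ and $Y=X$. Let $N=H^0(X,\sD(r))$, and let $C$ be the \v Cech complex of $\sD(r)$ for a finite affine covering. The complex $0\to N\to C^0\to C^1\to\cdots$ is exact and torsion free, so it stays exact modulo every power of $\vpi$. In the limit we obtain $H^0(X,\hsD(r))=\widehat N$. As $N$ is finitely generated over the noetherian ring $A$, we have $\widehat N=N\otimes_A\widehat A$ \cite[3.2.3]{Ber}. Thus the multiplication map
$$\mu_r:H^0(X,\sD_\Q(r))\otimes_{U(\frg)}\widehat A_\Q\longrightarrow H^0(X,\hsD_\Q(r))$$
is bijective.

Right multiplications are maps of left $\sD_\Q$-modules, so they commute with the splitting in \ref{split} (ii). Hence $\mu_0$ is a direct summand of $\mu_r^{\oplus b}$, and it is bijective too. Its source is $(\widehat A_\Q)_{\theta_0}$ by \ref{BB}. The second assertion follows by passing to the limit over $m$, using (D3).
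\end{proof}

\begin{thm}\label{affine}
(i) The functors $H^0(\frX,-)$ and $\sR\otimes_R-$ are quasi-inverse equivalences between coherent $\sR$-modules and finitely presented $R$-modules.

(ii) Let $\pi:X\to Z$ be a morphism to a projective $\fro$-scheme. Then $\pi_*$ is exact on coherent $\sR$-modules, and $\pi_*(\sR\otimes_RN)=(\pi_*\sR)\otimes_RN$ for finitely presented $N$.
\end{thm}

\begin{proof}
By \ref{AB}, $H^0$ is exact on coherent modules, and every coherent module is the cokernel of a map between finite free modules. So the two functors preserve the stated categories and are right exact. The unit and counit are isomorphisms on finite free modules, hence always.

For (ii), apply \ref{AB} to the preimages $Y$ of the affine open subsets of $Z$. The higher direct images vanish, and the formula follows from a finite presentation of $N$.
\end{proof}

This completes the proof of Theorem 1.

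\section{Localization of representations of $\bbG(L)$}

\subsection{Coadmissible modules and analytic vectors}

\begin{para}\label{rings}{\it The rings $B_k$.}
Put $G_k=\bbG(k)(\fro)$, so that $G_{k+1}=\bbG(k)^\circ(L)$. Let $B_k=D(\bbG(k)^\circ,G_0)$ be the strong dual of the space of functions on $G_0$ which are $\bbG(k)^\circ$-analytic on each coset of $G_{k+1}$. For $k'\ge k$ we define a subring $B_{k',k}\subset B_{k'}$ alongside the coset decomposition of $B_k$:
$$B_k=\bigoplus_{g\in G_{k+1}\backslash G_0}E_k\delta_g,\qquad B_{k',k}=\bigoplus_{h\in G_{k'+1}\backslash G_{k+1}}E_{k'}\delta_h .$$
A $B_k$-module is thus an $E_k$-module with a semilinear action of $G_0$ in which each $h\in G_{k+1}$ acts as $\delta_h$. Since $B_k$ is finite free over $E_k$, such a module is finitely presented over $B_k$ if and only if it is so over $E_k$. The analogous remarks apply to $B_{k',k}$.

The map $B_{k'}\to B_k$ sends $B_{k',k}$ into $E_k$. Representatives of $G_{k+1}\backslash G_0$ form a basis of $B_{k'}$ over $B_{k',k}$ and also a basis of $B_k$ over $E_k$. So for every $B_{k'}$-module $N$,
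\begin{equation}\label{change}
E_k\otimes_{B_{k',k}}N=B_k\otimes_{B_{k'}}N .
\end{equation}
\end{para}

\begin{para}\label{quoted}{\it Results of Schneider--Teitelbaum and Emerton.}
Let $D=D(G_0,L)$ be the locally analytic distribution algebra. A projective system of modules over a tower of rings will be called {\it compatible} if its terms are finitely presented and each is obtained from the next by extension of scalars.
\begin{itemize}
\item[(R1)] $D$ is a Fr\'echet--Stein algebra, the limit of a tower of noetherian Banach algebras $D_n$. The functors $M\mapsto(D_n\otimes_DM)_n$ and $\varprojlim$ identify coadmissible $D$-modules with compatible systems over $(D_n)$, and the canonical topology of $M$ is the limit topology. Strong duality identifies these modules with admissible locally analytic representations \cite[secs. 3, 5, 6]{ST03}.
\item[(R2)] $D=\varprojlim B_k$, and $D$ has dense image in each $B_k$. The towers $(B_k)$ and $(D_n)$ are isomorphic as pro-objects in topological algebras, compatibly with the maps from $D$ \cite[5.3.1, 1.2.7]{Em}.
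\item[(R3)] If $M$ is coadmissible and $V=M'_b$, then $(V_{\bbG(k)^\circ-\an})'_b$ is the Hausdorff completion of $B_k\otimes_DM$ for the projective tensor product topology \cite[6.1.20 and its proof]{Em}.
\end{itemize}
We give a finitely generated module over $E_k$, $B_k$ or $D_n$ the quotient topology from a finite free module. A map between such modules which is semilinear for a continuous ring homomorphism lifts to the free modules, and is therefore continuous. In particular the topology does not depend on the generators. For a $B_k$-module it can equally be defined using $E_k$.
\end{para}

\begin{lemma}\label{hausdorff}
Finitely generated $E_k$-modules are Hausdorff and complete.
\end{lemma}

\begin{proof}
Let $K\subset E_k^{\oplus n}$ be a submodule, and put $F_m=\widehat D^{(m)}(\bbG(k))_\Q^{\oplus n}$. Then $K\cap F_m$ is closed in $F_m$, being a submodule of a finite module over a noetherian Banach algebra \cite[2.1]{ST03}. So $E_k^{\oplus n}/K=\varinjlim F_m/(K\cap F_m)$ is an inductive limit of Banach spaces along injective compact maps. Such a limit is Hausdorff and complete \cite[1.1]{ST02}.
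\end{proof}

\begin{prop}\label{systems}
The functor $M\mapsto(M_k)=(B_k\otimes_DM)$ is an equivalence from coadmissible $D$-modules to compatible systems over $(B_k)$. We have $M=\varprojlim M_k$ topologically, the image of $M$ in $M_k$ is dense, and $M_k=(V_{\bbG(k)^\circ-\an})'_b$ for $V=M'_b$.
\end{prop}

\begin{proof}
By (R2), suitable subtowers of $(B_k)$ and $(D_n)$ interleave to a single tower. By extension of scalars, a compatible system over a tower is the same as a compatible system over any cofinal subtower, and the two have the same topological limit. So the equivalence and the formula for $M$ follow from (R1). Density holds because $M$ generates $M_k$ and $D$ is dense in $B_k$.

Choose generators of $M_k$ coming from $M$. The resulting surjection $B_k^{\oplus n}\to M_k$ is continuous for the tensor product topology. Conversely, the bilinear map $B_k\times M\to M_k$ is continuous for the quotient topology, as $M\to M_k$ is. So the two topologies on $M_k$ agree. The last assertion now follows from \ref{hausdorff} and (R3).
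\end{proof}

\subsection{$G$-equivariant arithmetic $\sD$-modules}

\begin{para}\label{models}{\it The family of models.}
Each special vertex $v$ of the building of $G$ determines a reductive $\fro$-model $\bbG_v$ of $\bbG$, with formal flag scheme $\frX_{v,0}$. All of the above applies to $\bbG_v$, and we write $G_{v,k}$, $E_{v,k}$, $B_{v,k}$, and so on. Let $\cF_v$ be the set of admissible blow-ups of $\frX_{v,0}$, up to isomorphism over $\frX_{v,0}$, and let $\cF=\coprod_v\cF_v$.

Let $\uF$ be the set of triples $a=(v,\frX,k)$ with $\frX\in\cF_v$ and $k\ge k_\frX$. We write $\sD_a=\sD^\dagger_{\frX,k}$ and $E_a=E_{v,k}$. For $a'=(v',\frX',k')$, the relation $a'\succeq a$ means that the identity of $\bbX^\rig$ extends to a morphism $\pi:\frX'\to\frX$, and that $\vpi^{k'}\Lie\bbG_{v'}\subset\vpi^k\Lie\bbG_v$. Such a $\pi$ comes from a morphism $X'\to X$ by Grothendieck's existence theorem. By Raynaud's theory \cite[ch. 8]{Bo}, $\uF$ is directed and the triples with a fixed vertex are cofinal.

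Right translation by $g\in G$ carries $\frX_{v,0}$ to $\frX_{vg,0}$, where $\bbG_{vg}=g^{-1}\bbG_vg$. It gives an isomorphism $\rho_g:\frX\to\frX g$ onto a model in $\cF_{vg}$, and we put $ag=(vg,\frX g,k)$. By transport of structure we get
$$\Ad(g):\sD_{ag}\xrightarrow{\ \sim\ }(\rho_g)_*\sD_a,\qquad P\mapsto\rho_g^\sharp P(\rho_g^\sharp)^{-1}.$$
On global sections this map is induced by conjugation by $g$, from $E_{ag}$ to $E_a$.

A model $\frX\in\cF_v$ is {\it equivariant} if it is stable under $G_{v,0}$. These models form a $G$-stable subfamily $\cF^\eq$ which contains every $\frX_{v,0}$. It is cofinal. Indeed, $G_{v,n}$ acts trivially modulo $\vpi^n$, so an open ideal has only finitely many $G_{v,0}$-translates, and one blows up their product.
\end{para}

\begin{lemma}\label{operators}
Let $a=(v,\frX,k)\in\uF$.

(i) If $h\in G_{v,k+1}$, then $\frX h=\frX$, the map $\rho_h$ is the identity on the underlying space, and $\rho_h^\sharp$ is the operator $\delta_h\in H^0(\frX,\sD_a)$.

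(ii) If $a'\succeq a$, then $\bbG_{v'}(k')^\circ\subset\bbG_v(k)^\circ$. There is a unique ring homomorphism $\Psi:\pi_*\sD_{a'}\to\sD_a$ compatible with the actions on $\pi_*\cO_{\frX',\Q}=\cO_{\frX,\Q}$. On global sections it is induced by the natural map $E_{a'}\to E_a$.
\end{lemma}

\begin{proof}
(i) We have $\delta_h=\sum s(h)^\nu\xi^{[\nu]}$ with $s_i(h)\in\vpi\fro$. Each $\xi^{[\nu]}$ preserves $\cO_X$, by (L1) and (D2) for large $m$. The series $\sum s^\nu\xi^{[\nu]}f$ is the Taylor expansion of $f(xg)$ at $g=1$, so it is multiplicative in $f$. Hence $\delta_h$ is a ring automorphism of $\cO_\frX$ congruent to the identity modulo $\vpi$. On $\cO_{\frX_{v,0}}$ it equals $\rho_h^\sharp$, by Taylor's formula. It therefore defines the lift of $\rho_h$ to $\frX$.

(ii) Choose an apartment containing $v$ and $v'$. The corresponding big cells of $\bbG_v$ and $\bbG_{v'}$ are products of the same split torus and of root groups whose parameters differ by powers of $\vpi$. In product coordinates we thus have $s_i=\vpi^{e_i}s'_i$, and the inclusion of Lie lattices says that all $e_i\ge0$. This gives the inclusion of wide open groups, as well as $D^{(m)}(\bbG_{v'}(k'))\subset D^{(m)}(\bbG_v(k))$. By (D2) we have, inside the direct image of $\sD_\bbX$ on $X'$,
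$$\sD^{(k',m)}_{X'}=\cO_{X'}\cdot D^{(m)}(\bbG_{v'}(k'))\ \subset\ \cO_{X'}\cdot D^{(m)}(\bbG_v(k))=\pi^*\sD^{(k,m)}_X .$$

Let $\mathfrak U\subset\frX$ be affine and lie above a coordinate chart. Completing this inclusion, we see that a section of $\hsD^{(k',m)}_{\frX'}$ over $\pi^{-1}\mathfrak U$ acts on $\cO_\frX(\mathfrak U)$ as a series
$$\sum f_\nu\,\vpi^{k|\nu|}c_m(\nu)\partial^\nu/\nu!,\qquad f_\nu\in\cO_{\frX'}(\pi^{-1}\mathfrak U),\quad f_\nu\to0.$$
The sheaf $\pi_*\cO_{\frX'}$ is coherent and agrees with $\cO_\frX$ after inverting $\vpi$, so it lies in $\vpi^{-c}\cO_\frX$ for some $c$. The series is therefore a section of $\hsD^{(k,m)}_{\frX,\Q}$, and this defines $\Psi$. Since $\sD_a$ acts faithfully on functions, these local maps are unique, glue and are multiplicative. Finally, an element of $E_{a'}$ and its image in $E_a$ act on functions by the same series.
\end{proof}

Faithfulness also shows that the maps $\Psi$ are transitive and commute with the maps $\Ad(g)$. By (i), $\Ad(h)$ is conjugation by $\delta_h$ for $h\in G_{v,k+1}$.

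\begin{dfn}\label{category}
An object of $\sC^G_\cF$ is a family $(\sM_a)_{a\in\uF}$ of coherent $\sD_a$-modules with the following data and conditions.

(a) For $g\in G$ there are $\Ad(g)$-semilinear isomorphisms $\phi_g:\sM_{ag}\to(\rho_g)_*\sM_a$. They satisfy $(\rho_g)_*(\phi_h)\circ\phi_g=\phi_{hg}$, and $\phi_h$ is multiplication by $\delta_h$ if $h\in G_{v,k+1}$.

(b) For $a'\succeq a$ there are $\Psi$-semilinear maps $\psi:\pi_*\sM_{a'}\to\sM_a$. They are transitive, equal to the identity for $a'=a$, and commute with the $\phi_g$.

(c) Suppose that $a'\succeq a$, that $v'=v$, and that $\frX'$ is stable under $G_{v,k+1}$. Then $\psi$ induces an isomorphism
$$\sD_a\otimes_{\pi_*\sD_{a'},\,G_{v,k+1}}\pi_*\sM_{a'}\xrightarrow{\ \sim\ }\sM_a .$$
The source is the quotient of $\sD_a\otimes_{\pi_*\sD_{a'}}\pi_*\sM_{a'}$ by the submodule generated by the sections $\delta_h\otimes u-1\otimes\phi_h(u)$, for $h\in G_{v,k+1}$ and local sections $u$ of $\pi_*\sM_{a'}$.

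Morphisms are families of linear maps commuting with all $\phi_g$ and $\psi$. Using only equivariant models, one obtains in the same way a category $\sC^G_{\cF^\eq}$.
\end{dfn}

Theorem 1 translates this definition into algebra. As $\ker\theta_0$ is central and finitely generated, finitely presented $(E_a)_{\theta_0}$-modules are the same as finitely presented $E_a$-modules killed by $\ker\theta_0$.

\begin{lemma}\label{dictionary}
Taking global sections identifies $\sC^G_\cF$ with the category of families $(N_a)$ of finitely presented $(E_a)_{\theta_0}$-modules with semilinear maps $\phi_g:N_{ag}\to N_a$ and $\psi:N_{a'}\to N_a$, subject to the identities in {\rm(a)} and {\rm(b)} and to the following condition.

{\rm(c$'$)} In the situation of {\rm(c)}, the map $E_{v,k}\otimes_{B_{v,k',k}}N_{a'}\to N_a$ is bijective.

\noindent The same holds for $\cF^\eq$.
\end{lemma}

\begin{proof}
By \ref{global} and \ref{affine}, giving $\sM_a$ amounts to giving $N_a$, and
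$$\sM_a=\sD_a\otimes_{E_a}N_a,\qquad \pi_*\sM_{a'}=(\pi_*\sD_{a'})\otimes_{E_{a'}}N_{a'} .$$
So semilinear maps out of these sheaves correspond bijectively to semilinear maps on global sections. Each identity in (a) and (b) equates two maps which are semilinear for the same ring homomorphism, and can thus be tested on global sections.

In the situation of (c), the maps $\phi_h$ make $N_{a'}$ a finitely presented $B_{v,k',k}$-module (\ref{rings}). For a local section $Q$ of $\pi_*\sD_{a'}$ and $n\in N_{a'}$ we have
$$\delta_h\otimes Qn-1\otimes\phi_h(Qn)=\delta_h\Psi(Q)\delta_h^{-1}\cdot\big(\delta_h\otimes n-1\otimes\phi_h(n)\big).$$
Hence the relations in (c) are generated by those with $u\in N_{a'}$. The map in (c) is therefore the localization of the map in (c$'$), and \ref{affine} (i) shows that the two conditions are equivalent.
\end{proof}

\subsection{The functor $\Loc^G$}

For a coadmissible $D(G,L)_{\theta_0}$-module $M$ with dual $V=M'_b$, put
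$$M_{v,k}=(V_{\bbG_v(k)^\circ-\an})'_b,\qquad \Loc^G(M)_a=\sD_a\otimes_{E_a}M_{v,k}.$$
The maps $\phi_g$ and $\psi$ are induced by the duals of $w\mapsto g^{-1}w$ and of the inclusions between spaces of analytic vectors. In the other direction, put $\Gamma(\sM)=\varprojlim_aH^0(\frX,\sM_a)$.

\begin{thm}\label{main}
The functors $\Loc^G$ and $\Gamma$ are well defined, and are quasi-inverse equivalences between coadmissible $D(G,L)_{\theta_0}$-modules and $\sC^G_\cF$. The same is true with $\cF^\eq$ in place of $\cF$.
\end{thm}

\begin{proof}
We work with families of modules, by \ref{dictionary}. The proof is the same for $\cF$ and $\cF^\eq$.

Let $M$ be coadmissible. By \ref{systems}, $M_{v,k}=B_{v,k}\otimes_{D(G_{v,0},L)}M$. This module is finitely presented over $E_{v,k}$ and Hausdorff. The image of $M$ is dense in it, so it is killed by $\ker\theta_0$. The maps $\phi_g$ and $\psi$ are continuous, and they extend the action of $g$ on $M$ and the identity of $M$, respectively. By density of $M$, and of $U(\frg)$ in $E_{v,k}$, they are semilinear and satisfy (a) and (b). Condition (c$'$) follows from \eqref{change}. Thus $\Loc^G(M)$ is an object of our category. By cofinality and \ref{systems},
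$$\Gamma(\Loc^G(M))=\varprojlim_kM_{v,k}=M,$$
compatibly with the topologies and the actions of $G$.

Conversely, let $(N_a)$ be a family as in \ref{dictionary}, and give $N=\varprojlim N_a$ the limit topology. The maps $\phi_g$ define an action of $G$ on $N$ by continuous automorphisms. Fix $v$, and let $N_{v,k}$ be the module indexed by $(v,\frX_{v,0},k)$. For $a=(v,\frX,k)$, the model $\frX$ is $G_{v,k+1}$-stable by \ref{operators} (i). So (c$'$) applies with $k'=k$, and says that $\psi:N_a\to N_{v,k}$ is an isomorphism. By cofinality, $N=\varprojlim_kN_{v,k}$ topologically.

By (a), $N_{v,k}$ is a finitely presented $B_{v,k}$-module. By (b), (c$'$) and \eqref{change}, these modules form a compatible system. Hence \ref{systems} shows that $N$, with its given topology and $G_{v,0}$-action, is a coadmissible $D(G_{v,0},L)$-module. This holds for every $v$. The group $G$ thus acts by continuous operators on $V=N'_b$, and the restriction to each open subgroup $G_{v,0}$ is admissible and locally analytic. So $V$ is an admissible locally analytic $G$-representation. Its dual $N$ is killed by $\ker\theta_0$, and is therefore a coadmissible $D(G,L)_{\theta_0}$-module.

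Finally, \ref{systems} provides $E_a$-linear topological isomorphisms
$$N_a\simeq N_{v,k}\simeq(V_{\bbG_v(k)^\circ-\an})'_b$$
compatible with the maps from $N$. These spaces are Hausdorff and $N$ has dense image in them, so the isomorphisms commute with all $\phi_g$ and $\psi$, including those between different vertices. Thus $\Loc^G\circ\Gamma\simeq{\rm id}$. All the constructions are functorial, since a continuous $G$-equivariant map of coadmissible modules is $D(G,L)$-linear.
\end{proof}

\begin{rem}\label{literal}
In \cite[5.3.8]{HPSS} the families are indexed by all of $\uF$, but (c) is required only when both $\frX$ and $\frX'$ are equivariant. Such a family $\sM$ restricts to an object of $\sC^G_{\cF^\eq}$. So \ref{main} shows that $\Gamma(\sM)$ is coadmissible, and that $\Loc^G(\Gamma(\sM))$ agrees with $\sM$ on all equivariant models.

Nothing more can be true for that definition. If $\dim\bbX>0$, there are non-equivariant models, such as the blow-up of a rational point of the special fiber. Start with $\Loc^G(L)$ for the trivial module $L$. Replace its members on equivariant models by zero, and replace all transition maps between distinct indices by zero. The result is a nonzero family which satisfies (a), (b), and (c) for equivariant models, but is annihilated by $\Gamma$. Condition (c) of \ref{category} excludes such families, and by \ref{main} it describes exactly the essential image of $\Loc^G$.
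\end{rem}

\end{document}
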